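\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Multicat}{\mathsf{Multicat}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Sp}{\mathsf{Sp}_{\geq 0}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
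\newcommand{\JJ}{\mathbb{J}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\newcommand{\lax}{{\textstyle\int}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}

\title[Model Structures for Multicategories and Their Algebras]{Quillen Model Structures for Multicategories, Permutative Categories, and Their Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18N40; Secondary: 18M65, 55P42, 19D23}
\keywords{multicategory, permutative category, Thomason model structure, operad algebra}

\begin{document}

\begin{abstract}
We construct Quillen equivalent model structures on small multicategories and on small permutative categories that present connective spectra. No such model structure on multicategories satisfies the pushout-product axiom. Our main result is that ours still transfers to algebras over every categorically-enriched multicategory that is non-symmetric, or reduced and $\Sigma$-free. The same proof transfers Thomason's model structure to permutative, braided, and iterated monoidal categories. We also show that $\Sigma$-freeness alone does not suffice.
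\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free permutative category and the endomorphism multicategory form an adjunction
\[
\F \colon \Multicat \rightleftarrows \Perm \colon \End,
\]
where $\Multicat$ is the category of small multicategories and $\Perm$ is the category of small permutative categories and strict symmetric monoidal functors. On either side, a morphism is a \emph{stable equivalence} if it induces an equivalence of $K$-theory spectra. By work of Thomason \cite{Th95} and Mandell \cite{Man}, inverting the stable equivalences in $\Perm$ gives the homotopy theory of connective spectra. Johnson and Yau prove the same for $\Multicat$ in \cite{JY-spectra}. In \cite{JY-alg} they extend the comparison between multicategories and permutative categories to algebras over a non-symmetric $\Cat$-multicategory.

These are theorems about relative categories. They supply no cofibrant or fibrant objects, so they do not say when a strict pushout, a tensor product, a multicategory of multifunctors, or a free extension of algebras is homotopy invariant. In this article we construct Quillen model structures that answer these questions. We write $\otimes$ for the Boardman--Vogt tensor product and $\Hom$ for its internal hom.

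\begin{theorem}\label{thm:model}
There is a left proper combinatorial model structure on $\Multicat$ whose weak equivalences are the stable equivalences, with the following properties.
\begin{enumerate}
\item It transfers along $\End$ to a left proper combinatorial model structure on $\Perm$ whose weak equivalences are the stable equivalences, and $(\F,\End)$ is a Quillen equivalence.
\item Every countable category is cofibrant. If $M$ is cofibrant, then $M\otimes-$ preserves stable equivalences, and $K(M\otimes N)\simeq KM\wedge KN$ for every $N$.
\item If $M$ is cofibrant and countable, then $M\otimes-$ is left Quillen. If also $N$ is fibrant, then $K\Hom(M,N)$ is the connective cover of the spectrum of maps from $KM$ to $KN$.
\end{enumerate}
\end{theorem}

Our main result concerns algebras. Call a $\Cat$-multicategory \emph{strongly $\Sigma$-free} if its underlying multicategory maps to one that is reduced and $\Sigma$-free (Definition~\ref{def:strong}). This class contains the symmetrization of every non-symmetric $\Cat$-multicategory and every reduced $\Sigma$-free $\Cat$-operad.

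\begin{theorem}\label{thm:algebras}
Suppose $\cO$ is a small strongly $\Sigma$-free $\Cat$-multicategory.
\begin{enumerate}
\item The model structure of Theorem~\ref{thm:model} transfers to the category $\Multicat^{\cO}$ of $\cO$-algebras in $\Multicat$.
\item Thomason's model structure on $\Cat$ \cite{Th80} transfers to $\Cat^{\cO}$.
\end{enumerate}
In each case the weak equivalences and fibrations are defined componentwise.
\end{theorem}

The standard transfer theorems for algebras \cite{SS,BM07} assume the pushout-product axiom. That axiom is unavailable here, and the hypothesis on $\cO$ cannot be weakened to $\Sigma$-freeness, whichever cofibrations one chooses.

\begin{theorem}\label{thm:obstructions}
\
\begin{enumerate}
\item No model structure on $\Multicat$ with the stable equivalences as weak equivalences satisfies the pushout-product axiom for $\otimes$.
\item No such model structure, and no model structure on $\Cat$ with Thomason's weak equivalences, transfers to commutative monoids. None transfers to operads, although operads are the algebras over a $\Sigma$-free multicategory.
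\end{enumerate}
\end{theorem}

The closest earlier work is that of Pavlov \cite{Pav}. He transfers Thomason's model structure to modules, monoids, and enriched categories, and he proves the analogue of Theorem~\ref{thm:obstructions}~(1) for $\Cat$. Fiedorowicz, Stelzer, and Vogt \cite{FSV13,FSV16} study homotopy colimits of algebras over $\Cat$-operads and identify their homotopy categories without a model structure. Ba\v{s}i\'c and Nikolaus \cite{BN} obtain a model structure for connective spectra on the larger category of dendroidal sets. Lack's model structures on categories of algebras \cite{Lack} have the equivalences of categories as weak equivalences. In another direction, Thomason's theorem has been extended to strict higher categories \cite{AM,OAI}. We know of no earlier model structure with the stable equivalences on either $\Multicat$ or $\Perm$.

Our proofs use cells whose attachment is a lax colimit. Lax colimits commute with $\otimes$, and they are homotopy colimits by an argument going back to Thomason \cite{Th79,Th82}. The key step, Lemma~\ref{lem:key}, shows that attaching such a cell to an \emph{arbitrary} $\cO$-algebra is again a lax colimit up to homotopy equivalence. This takes the place of the usual filtration by pushout-products.

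\subsection*{Outline}
Sections~\ref{sec:model-review} and~\ref{sec:multi-review} recall what we need about model structures and multicategories. Section~\ref{sec:lax} treats lax colimits. Theorem~\ref{thm:model} is proved in Sections~\ref{sec:multicat} and~\ref{sec:perm}. Section~\ref{sec:cells} analyzes cell attachments of algebras, and Section~\ref{sec:algebras} contains the proof of Theorem~\ref{thm:algebras}. Theorem~\ref{thm:obstructions} is proved in Section~\ref{sec:obstructions}. Section~\ref{sec:applications} gives applications to iterated monoidal categories, enriched diagrams, and ring categories.

\section{Model Structures and Transfer}\label{sec:model-review}

This section records the two existence criteria that we use. The following terminology is that of \cite{BB}.

\begin{definition}
Suppose $\cV$ is a class of morphisms in a cocomplete category. A morphism $X\to Y$ is an \emph{$h$-cofibration for $\cV$} if, for all $X\to Z\to Z'$ with $Z\to Z'$ in $\cV$, the morphism $Z\amalg_XY\to Z'\amalg_XY$ is in $\cV$.
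\end{definition}

If $\cV$ is closed under retracts and filtered colimits, then its $h$-cofibrations are closed under cobase change, transfinite composition, and retracts.

\begin{theorem}[{Smith; see \cite[Section A.2.6]{HTT}}]\label{thm:smith}
Suppose $\cK$ is locally presentable, $I$ is a set of morphisms, and $\cW$ is a class of morphisms such that
\begin{enumerate}
\item $\cW$ contains the isomorphisms, has the 2-out-of-3 property, is closed under filtered colimits, and is generated under filtered colimits by a set;
\item each morphism in $I$ is an $h$-cofibration for $\cW$; and
\item each morphism with the right lifting property for $I$ is in $\cW$.
\end{enumerate}
Then $\cK$ has a left proper combinatorial model structure with generating cofibrations $I$ and weak equivalences $\cW$.
\end{theorem}

Suppose $\cK$ is a model category and $T_c\colon\cK\rightleftarrows\mathcal A\colon U_c$ is a set of adjunctions. The model structure \emph{transfers} if $\mathcal A$ has a model structure in which $f$ is a weak equivalence, or a fibration, precisely when every $U_cf$ is one.

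\begin{theorem}[{Kan; see \cite[11.3.2]{Hir}}]\label{thm:kan}
Suppose $\cK$ is combinatorial and $\mathcal A$ is locally presentable. Suppose that each $U_d$ sends to a weak equivalence every transfinite composite of cobase changes of morphisms $T_cj$, with $j$ a trivial cofibration. Then the model structure transfers, and the result is combinatorial.
\end{theorem}

\section{Multicategories and Permutative Categories}\label{sec:multi-review}

We refer to \cite{EM09,JY-book,JY-alg} for the material in this section. Multicategories are symmetric unless we say otherwise. The category $\Multicat$ is locally finitely presentable and closed symmetric monoidal under $\otimes$. Its unit $\I$ is the terminal category. We regard a category as a multicategory with only unary operations. The inclusion $\Cat\to\Multicat$ is a strong symmetric monoidal left adjoint, and a multicategory that maps to a category is itself a category. Multinatural transformations are multifunctors $[1]\otimes M\to N$.

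\begin{definition}\label{def:F}
For a permutative category $(C,\oplus,e)$, the multicategory $\End\,C$ has the objects of $C$, and its operations $(x_1,\dots,x_r)\to y$ are the morphisms $x_1\oplus\dots\oplus x_r\to y$.

For a multicategory $M$, the objects of $\F M$ are finite sequences of objects of $M$, with concatenation as sum. Write $\ul r=\{1,\dots,r\}$. A morphism $(x_1,\dots,x_r)\to(y_1,\dots,y_s)$ consists of a function $f\colon\ul r\to\ul s$ and an operation $(x_i)_{f(i)=j}\to y_j$ for each $j\in\ul s$.
\end{definition}

The pair $(\F,\End)$ is a 2-adjunction. Its counit $\varepsilon\colon\F\End\,C\to C$ adds up the entries of a sequence. For a multicategory $N$, let $C^N$ be the permutative category of multifunctors $N\to\End\,C$ under the pointwise sum. Then $\Hom(N,\End\,C)=\End(C^N)$.

Let $\Sp$ be the $\infty$-category of connective spectra. We write $KC\in\Sp$ for the group completion of the $E_\infty$-space $BC$, which is Segal's $K$-theory of $C$, and we put $KM=K(\F M)$. We use the following known facts.
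\begin{itemize}
\item[(K1)] The unit and counit of $(\F,\End)$ are stable equivalences. The functors $K$ exhibit $\Sp$ as the localization of $\Perm$, and of $\Multicat$, at the stable equivalences \cite{Th95,Man,GJO,JY-spectra}.
\item[(K2)] Both functors $K$ preserve filtered colimits. Since $\F(M\amalg N)$ is equivalent to $\F M\times\F N$, the functor $K$ also preserves coproducts of multicategories.
\item[(K3)] If a category $J$ is regarded as a multicategory, then $KJ\simeq\Sigma^\infty_+BJ$, by the Barratt--Priddy--Quillen theorem. So a functor is a stable equivalence in $\Multicat$ if and only if it is an isomorphism on integral homology.
\end{itemize}

\begin{definition}\label{def:strong}
A multicategory is \emph{reduced} if each object is the output of exactly one nullary operation. It is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on the set of all $n$-ary operations for each $n$.

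The \emph{underlying multicategory} $\cO_0$ of a $\Cat$-multicategory $\cO$ is obtained by replacing each category of operations by its set of objects. We call $\cO$ \emph{strongly $\Sigma$-free} if there is a multifunctor $\rho\colon\cO_0\to R$ with $R$ reduced and $\Sigma$-free.
\end{definition}

\begin{example}\label{ex:strong}
A non-symmetric $\Cat$-multicategory has the same algebras as its symmetrization. The latter is strongly $\Sigma$-free, with $R$ the associative operad. The Barratt--Eccles operad, the braid operad, and the operads for $n$-fold monoidal categories \cite{BFSV} are reduced and $\Sigma$-free. The product of any $\Cat$-multicategory with the Barratt--Eccles operad is strongly $\Sigma$-free.
\end{example}

\section{Lax Colimits and Flat Objects}\label{sec:lax}

To treat $\Multicat$ and $\Cat$ together, we isolate the properties that our arguments use.

\begin{convention}\label{conv:K}
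From now on, $\cK$ is a locally finitely presentable closed symmetric monoidal category with a strong symmetric monoidal left adjoint $\Cat\to\cK$, which we omit from the notation. A \emph{homotopy} in $\cK$ is a morphism $[1]\otimes X\to Y$.
\end{convention}

\begin{definition}
The \emph{lax colimit} of a small diagram $X\colon J\to\cK$ is the coend
\[
\lax_JX=\int^{j\in J}(j/J)\otimes X_j .
\]
\end{definition}

A cocone from $X$ to $Y$ induces a morphism $\lax_JX\to Y$. We have $A\otimes\lax_JX\cong\lax_J(A\otimes X)$, and the lax colimit of the constant diagram at $A$ is $J\otimes A$. Restricting $X$ to $J/j$ gives morphisms
\[
X_j\longleftarrow\lax_{J/j}X\longrightarrow\lax_JX
\]
that are natural in $j$.

\begin{definition}\label{def:realization}
Suppose $h\colon\cK\to\cH$ is a functor to a compactly generated $\infty$-category. A \emph{weak equivalence} is a morphism that $h$ inverts. An object $A$ is \emph{flat} if $A\otimes-$ preserves weak equivalences. We call $h$ a \emph{realization} if the following hold.
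\begin{itemize}
\item[(R1)] The functor $h$ preserves filtered colimits.
\item[(R2)] For each $X\colon J\to\cK$, both of the following morphisms are equivalences:
\[
\colim_jhX_j\longleftarrow\colim_jh\big(\lax_{J/j}X\big)\longrightarrow h\big(\lax_JX\big).
\]
\item[(R3)] There is a functor $Q\colon\cK\to\cK$ with flat values and a natural weak equivalence $QX\to X$.
\end{itemize}
\end{definition}

Thus $h(\lax_JX)\simeq\colim hX$, naturally in $X$ and compatibly with the morphisms induced by any cocone.

\begin{lemma}\label{lem:basic}
Suppose $h$ is a realization.
\begin{enumerate}
\item Homotopic morphisms have equivalent images under $h$.
\item Flat objects are closed under tensor products, lax colimits, filtered colimits, and retracts. Every category is flat.
\item If $A\to A'$ is a weak equivalence between flat objects, then $N\otimes A\to N\otimes A'$ is a weak equivalence for every $N$.
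\end{enumerate}
\end{lemma}
\begin{proof}
By (R2), the projection $[1]\otimes X\to X$ is a weak equivalence. It is a retraction of both end inclusions, which gives (1). Statement (2) follows from (R1) and (R2), since $\otimes$ commutes with the colimits in question and a category is the lax colimit of a constant diagram at the unit. For (3), flatness of $A$ and $A'$ lets us replace $N$ by the flat object $QN$.
\end{proof}

\subsection*{The Case of Multicategories}
We now show that $K$ is a realization on $\Multicat$.

\begin{explanation}\label{expl:lax}
A multifunctor $\lax_JX\to Y$ consists of multifunctors $g_j\colon X_j\to Y$ and multinatural transformations $g_j\to g_{j'}u_*$ for $u\colon j\to j'$, compatible with identities and composition. Hence $\lax_JX$ is the following Grothendieck construction. Its objects are pairs $(j,x)$ with $x\in X_j$. An operation $\big((j_1,x_1),\dots,(j_n,x_n)\big)\to(j,x)$ consists of morphisms $u_i\colon j_i\to j$ and an operation $(u_{1*}x_1,\dots,u_{n*}x_n)\to x$ in $X_j$.
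\end{explanation}

By a \emph{tree} we mean the free multicategory on a finite rooted tree. Its objects are the edges and its generating operations are the vertices. Vertices without inputs are allowed, and the \emph{leaves} are the edges that are not outputs of vertices. The description of $K$-theory by trees in the next lemma is in the spirit of \cite{BN}.

\begin{lemma}\label{lem:descent}
Suppose given $M\colon J\to\Multicat$ with a cocone to $L$. For a tree $T$ and $\tau\colon T\to L$, let $J_\tau$ be the category of pairs consisting of $j\in J$ and a lift of $\tau$ to $M_j$. If every $J_\tau$ is weakly contractible, then $\colim_jKM_j\to KL$ is an equivalence.
\end{lemma}
\begin{proof}
A string of functions $\sigma=(\ul r_0\to\dots\to\ul r_p)$ and an element $t\in\ul r_p$ determine a tree $T_{\sigma,t}$. Its edges are the elements of the sets $\ul r_i$ that lie over $t$. Each such element with $i\geq1$ is the output of one vertex, whose inputs are its preimages in $\ul r_{i-1}$. By Definition~\ref{def:F}, the set of $p$-simplices in the nerve of $\F X$ is
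\begin{equation}\label{eq:nerve}
N_p\F X=\coprod_\sigma\prod_{t\in\ul r_p}\Multicat(T_{\sigma,t},X),
\end{equation}
naturally in the multicategory $X$.

Consider the simplicial object $Y_m=\coprod_{j_0\to\dots\to j_m}M_{j_0}$ over $L$. Trees are connected, so $\Multicat(T,Y_\bullet)$ is the disjoint union of the nerves of the $J_\tau$. Its map to the discrete set $\Multicat(T,L)$ is therefore a weak equivalence. By \eqref{eq:nerve}, so is $N_p\F Y_\bullet\to N_p\F L$ for each $p$. Thus $|B\F Y_\bullet|\simeq B\F L$.

Geometric realizations of $E_\infty$-spaces are formed on underlying spaces and are preserved by group completion. Hence $|KY_\bullet|\simeq KL$. By (K2), the left side is the Bousfield--Kan formula for $\colim_jKM_j$.
\end{proof}

\begin{lemma}\label{lem:trees}
Suppose $T$ is a tree with set of leaves $\ell$. For every multicategory $N$, the multifunctor $\coprod_\ell N=\ell\otimes N\to T\otimes N$ is a stable equivalence. In particular, $T$ is flat.
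\end{lemma}
\begin{proof}
Let $i\colon C\to D$ be the image of this multifunctor under $\F$. For a permutative category $E$, strict functors $D\to E$ correspond to $T$-algebras in $E^N$, and monoidal natural transformations correspond to morphisms of $T$-algebras. The identity of $D$ gives a $T$-algebra $(V_a)_{a\in T}$ in $D^N$. The identity of $C$ gives objects $(U_l)_{l\in\ell}$ of $C^N$ with $iU_l=V_l$.

Fix an order on $\ell$, and let $\ell(a)$ be the set of leaves at or above an edge $a$. The objects $\bigoplus_{l\in\ell(a)}U_l$ form a $T$-algebra in $C^N$, with vertices acting by symmetry isomorphisms. This gives a strict functor $r\colon D\to C$ with $ri=1$. For each $a$, the unique operation of $T$ from $\ell(a)$ to $a$ gives a morphism
\[
\bigoplus_{l\in\ell(a)}V_l\longrightarrow V_a .
\]
These form a morphism of $T$-algebras, and so a monoidal natural transformation $ir\to1$. Therefore $Bi$ is a homotopy equivalence. The last assertion follows from (K2).
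\end{proof}

\begin{proposition}\label{prop:K-realization}
The functor $K\colon\Multicat\to\Sp$ is a realization, and $Q$ can be chosen to preserve countability.
\end{proposition}
\begin{proof}
Axiom (R1) is part of (K2). For (R2), put $L=\lax_JX$ and $L_j=\lax_{J/j}X$. The multifunctor $L_j\to X_j$ has the section $x\mapsto(1_j,x)$. The unary operations $(u,x)\to(1_j,u_*x)$ form a multinatural transformation from the identity of $L_j$ to the other composite. So $L_j\to X_j$ is a stable equivalence.

By Explanation~\ref{expl:lax}, an operation of $L$ lifts uniquely to $L_j$ once a lift of its output is chosen. Suppose $\tau\colon T\to L$ sends the root to $(j_0,x)$. A lift of $\tau$ to $L_j$ is then the same as a morphism $j_0\to j$. Hence $J_\tau=j_0/J$, and Lemma~\ref{lem:descent} gives $\colim KL_j\simeq KL$.

For (R3), let $\Omega$ be a skeleton of the full subcategory of trees, and define
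\[
QM=\lax_{(T\to M)\in\Omega/M}\,T .
\]
This is flat by Lemma~\ref{lem:trees} and (R2), and it is countable if $M$ is. For the tautological cocone to $M$, each $J_\tau$ has the initial object $(\tau,1_T)$. By Lemma~\ref{lem:descent} and (R2), the multifunctor $QM\to M$ is a stable equivalence.
\end{proof}

For diagrams of permutative categories, (R2) is a form of Thomason's homotopy colimit theorem \cite{Th82}.

\begin{example}\label{ex:Cat}
The classifying space functor is a realization on $(\Cat,\times)$. Every object is flat, so we take $Q=1$. Axiom (R2) is the theorem of \cite{Th79}. It also follows from the first two paragraphs of the proof above, with the categories $[p]$ in place of trees.
\end{example}

\section{The Model Structure on Multicategories}\label{sec:multicat}

In this section we construct a model structure from a realization, and then specialize to $\Multicat$.

\begin{definition}\label{def:cells}
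Suppose $S$ is $\varnothing$ or $\{1,2\}$. Let $S^\triangleleft$ be the poset obtained from the discrete set $S$ by adjoining a least element $0$. We write $\Lambda=\{1,2\}^\triangleleft=(1\leftarrow0\to2)$. The two \emph{cells on} an object $A$ of $\cK$ are the morphisms $S\otimes A\to S^\triangleleft\otimes A$, that is,
\[
\varnothing\to A\qquad\text{and}\qquad A\amalg A\to\Lambda\otimes A .
\]
\end{definition}

\begin{lemma}\label{lem:cell-pushout}
The pushout of a cell along $(f_s)\colon S\otimes A\to X$ is the lax colimit of the diagram with two objects $A,X$ and arrows $f_s\colon A\to X$ for $s\in S$. A realization sends this pushout square to a pushout square in $\cH$.
\end{lemma}
\begin{proof}
The two undercategories of the indexing category are $S^\triangleleft$ and the terminal category, so the first statement is the definition of the coend. The object $S^\triangleleft\otimes A$ is itself the lax colimit in the case $X=S\otimes A$. The second statement follows by applying (R2) to both diagrams.
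\end{proof}

\begin{theorem}\label{thm:existence}
Suppose $h$ is a realization on $\cK$. Suppose $\cG$ is a set of flat objects that contains $QX$, up to isomorphism, for every finitely presentable $X$. Then $\cK$ has a left proper combinatorial model structure with the weak equivalences of $h$, whose generating cofibrations are the cells on objects of $\cG$. The generating cofibrations have cofibrant domains, and every cofibrant object is flat.
\end{theorem}
\begin{proof}
We verify the conditions of Theorem~\ref{thm:smith}. By (R1), the weak equivalences are closed under filtered colimits. They form an accessible subcategory of the arrow category, being the preimage of the equivalences under an accessible functor \cite[5.4.6.6]{HTT}. This gives (1). Condition (2) follows from Lemma~\ref{lem:cell-pushout}.

For (3), suppose $p\colon X\to Y$ has the right lifting property for the cells. Write $p$ as a filtered colimit of morphisms $p_\alpha$ between finitely presentable objects. Fix $\alpha$, let $g\colon A\to A'$ be $Qp_\alpha$, and let $Z$ be the lax colimit of
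\[
A\xleftarrow{\ 1\ }A\xrightarrow{\ g\ }A'.
\]
Then $g$ factors as $A\to Z\to A'$. The first morphism is obtained by attaching two cells, and the second is a weak equivalence by (R2). We have morphisms of arrows
\[
(A\to Z)\longrightarrow g\longrightarrow p_\alpha\longrightarrow p .
\]
The first two are componentwise weak equivalences, and the composite square has a diagonal filler. So the square $hp_\alpha\to hp$ has a diagonal filler in $\cH$.

By (R1), a square from a morphism of compact objects to $hp$ factors through some $hp_\alpha$, and so it has a filler. Apply this to the morphisms $\partial\Delta^n\otimes G\to\Delta^n\otimes G$ for $G$ compact and $n\geq 0$. It shows that $\operatorname{Map}(G,hp)$ is an equivalence. Hence $hp$ is an equivalence.

The objects of $\cG$ are cofibrant, and so are the domains of the generating cofibrations. Cofibrant objects are flat by Lemma~\ref{lem:basic}~(2) and Lemma~\ref{lem:cell-pushout}.
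\end{proof}

\begin{definition}\label{def:stable}
The \emph{stable model structure} on $\Multicat$ is that of Theorem~\ref{thm:existence}, with $h=K$ and with $\cG$ a set of representatives of the countable flat multicategories.
\end{definition}

Finitely presentable multicategories are countable, so this choice of $\cG$ is allowed by Proposition~\ref{prop:K-realization}. Any larger cardinal bound could be used instead, with the corresponding change in Theorem~\ref{thm:model}.

\begin{proof}[Proof of Theorem~\ref{thm:model} \textup{(2)} and \textup{(3)}]
Countable categories are flat and hence cofibrant. Cofibrant objects are flat by Theorem~\ref{thm:existence}.

The flat multicategories form a symmetric monoidal subcategory on which $\otimes$ preserves stable equivalences. By (R3) and (K1), its localization is $\Sp$. This localization inherits a symmetric monoidal structure \cite[4.1.7.4]{HA}, whose unit is the sphere spectrum by (K3).

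We claim that this tensor product preserves colimits in each variable. Since the model structure is combinatorial, each diagram in $\Sp$ indexed by a small category $J$ is the image of a diagram $X\colon J\to\Multicat$ \cite[1.3.4.25]{HA}. Applying $Q$, we may assume that $X$ has flat values. By (R2), its colimit cocone is represented by the morphisms $\lax_{J/j}X\to\lax_JX$. Tensoring with $A$ gives the corresponding cocone for $A\otimes X$, which proves the claim. By the uniqueness theorem \cite[5.1]{GGN}, the tensor product is the smash product. For flat $M$ and arbitrary $N$ we obtain
\[
K(M\otimes N)\simeq K(M\otimes QN)\simeq KM\wedge KN .
\]

If $M$ is flat and countable, then $M\otimes-$ preserves the generating cofibrations and all weak equivalences. So it is left Quillen. The right derived functor of $\Hom(M,-)$ is then right adjoint to $KM\wedge-$ on $\Sp$, which gives (3).
\end{proof}

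\section{The Model Structure on Permutative Categories}\label{sec:perm}

In this section we compare the attachment of a cell to $\End\,C$ with its attachment to $C$.

\begin{lemma}\label{lem:perm}
Suppose $C$ is a permutative category and $L$ is obtained from $\End\,C$ by attaching a cell along $(f_s)\colon S\otimes A\to\End\,C$. Let $D$ be the pushout in $\Perm$ of
\[
C\xleftarrow{\ \varepsilon\ }\F\End\,C\longrightarrow\F L .
\]
Then the induced functor $q\colon\F L\to D$ is a stable equivalence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cell-pushout} and Explanation~\ref{expl:lax}, the objects of $L$ are those of $C$ and those of $A$. The operations with output in $A$ are those of $A$. An operation $(x_1,\dots,x_n)\to c$ with $c\in C$ consists of an element $s_i\in S$ for each $x_i\in A$, together with a morphism $y_1\oplus\dots\oplus y_n\to c$. Here $y_i=f_{s_i}x_i$ if $x_i\in A$, and $y_i=x_i$ otherwise.

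Let $\iota\colon D'\to\F L$ be the full subcategory of sequences $(c,a_1,\dots,a_n)$ with $c\in C$ and $a_i\in A$. For $x\in\F L$, let $Px\in D'$ consist of the sum of the entries of $x$ in $C$, followed by the entries of $x$ in $A$, each taken in the given order. Identities of $C$ and $A$ define a morphism $\theta_x\colon x\to Px$. A morphism from $x$ to $y\in D'$ must send every entry in $C$ to the first entry of $y$, so it factors uniquely through $\theta_x$. Thus $P$ is left adjoint to $\iota$, with unit $\theta$ and with $P\iota=1$.

We have $P(Px\oplus Py)=P(x\oplus y)$ and $\theta_{x\oplus y}=\theta_{Px\oplus Py}(\theta_x\oplus\theta_y)$. Therefore $P(\theta_x\oplus\theta_y)$ is an identity. By naturality, $P(\alpha\oplus\beta)=P(P\alpha\oplus P\beta)$ for morphisms $\alpha,\beta$, and the symmetries satisfy $P\xi_{x,y}=P\xi_{Px,Py}$. So $D'$ has a unique permutative structure for which $P$ is strict. On $\F\End\,C$, the functor $P$ is $\varepsilon$ followed by the strict inclusion $C\to D'$. Hence $P=\overline Pq$ for a strict functor $\overline P\colon D\to D'$.

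We show that $\overline P$ is an equivalence of categories. The functor from $\Perm$ to monoids that takes objects has a right adjoint, given by indiscrete categories. So the objects of $D$ are those of $\F L$ modulo the monoid relations $(c,c')=(c\oplus c')$ and $(\,)=(e)$. Since $\varepsilon$ is surjective on objects and morphisms, the morphisms of $D$ are composites of morphisms in the image of $q$.

The morphism $q\theta_x$ is the symmetry isomorphism of $D$ that moves the entries in $C$ to the front. It is unchanged if two adjacent entries in $C$ are added or an entry $e$ is deleted, so it depends only on $qx$. These isomorphisms are natural for morphisms in the image of $q$, and hence for all morphisms. Thus $1_D\cong q\iota\overline P$, while $\overline Pq\iota=1$.

Both $P$ and $\overline P$ are homotopy equivalences on classifying spaces, and therefore so is $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model} \textup{(1)}]
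Consider the morphisms of $\Perm$ with the property that $K$ preserves every pushout along them. They are closed under cobase change, transfinite composition, and retracts. By Lemmas~\ref{lem:cell-pushout} and~\ref{lem:perm}, and because $\varepsilon$ is a stable equivalence, they include $\F i$ for each cell $i$. So they include $\F j$ for every cofibration $j$.

If $j$ is a trivial cofibration, it follows that every cobase change of $\F j$ is a stable equivalence. By (K2), so is every transfinite composite of these. By (K1), the functor $\End$ preserves and reflects stable equivalences. So Theorem~\ref{thm:kan} applies. The resulting model structure is left proper because $K$ preserves pushouts along its cofibrations. The adjunction is a Quillen equivalence by (K1).
\end{proof}

\begin{example}
Every permutative category has a strict stable equivalence to a fibrant one, $D$. By Theorem~\ref{thm:model}~(3), for every countable category $J$ the spectrum $K(D^J)$ is the connective cover of $(KD)^{BJ}$. In particular, for every countable group $G$, the $K$-theory of $G$-objects in $D$ computes the $KD$-cohomology of $BG$ in nonpositive degrees.
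\end{example}

\section{Cell Attachments of Algebras}\label{sec:cells}

Throughout this section, $h$ is a realization on $\cK$ and $\cO$ is a small $\Cat$-multicategory. An $\cO$-algebra $C$ consists of objects $C_c\in\cK$ with associative, unital, and equivariant action morphisms
\[
\cO(c_1,\dots,c_n;d)\otimes C_{c_1}\otimes\dots\otimes C_{c_n}\longrightarrow C_d .
\]
For $\cK=\Multicat$ this is a $\Cat$-multifunctor $\cO\to\Multicat$. The category $\cK^{\cO}$ of algebras is locally presentable. We write $\mathbb T$ for the free algebra monad and $T_c$ for the left adjoint of $C\mapsto C_c$.

We recall the enveloping objects of an algebra; see \cite{EM06,BM09}.

\begin{definition}\label{def:envelope}
Suppose $\ang b$ is a finite sequence of objects of $\cO$ and $d$ is an object. For a family $Y=(Y_c)$ in $\cK$, put
\[
\Phi(Y)=\coprod_{n\geq0}\Big(\coprod_{c_1,\dots,c_n}\cO(\ang b,c_1,\dots,c_n;d)\otimes Y_{c_1}\otimes\dots\otimes Y_{c_n}\Big)_{\Sigma_n}.
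\]
The \emph{enveloping object} $\cO_C(\ang b;d)$ is the coequalizer of the two morphisms $\Phi(\mathbb TC)\rightrightarrows\Phi(C)$ given by composition in $\cO$ and by the action on $C$.
\end{definition}

Write $c^k$ for the constant sequence of length $k$. The enveloping objects have the following standard properties.
\begin{itemize}
\item[(E1)] We have $\cO_C(\ang{\,};d)=C_d$. The functor $C\mapsto\cO_C(\ang b;d)$ preserves filtered colimits and reflexive coequalizers, and its value on the free algebra $\mathbb TY$ is $\Phi(Y)$.
\item[(E2)] There is a natural isomorphism
\[
\cO_{C\amalg T_cA}(\ang b;d)\cong\coprod_{k\geq0}\big(\cO_C(\ang b,c^k;d)\otimes A^{\otimes k}\big)_{\Sigma_k}.
\]
\item[(E3)] Regarding one more input as an input from $C$ defines \emph{insertion} morphisms $\cO_C(\ang b,c;d)\otimes C_c\to\cO_C(\ang b;d)$. Under (E2), the morphism $C\amalg T_cA\to C$ determined by $f\colon A\to C_c$ acts by inserting $f$ in each of the $k$ inputs.
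\end{itemize}
Indeed, for free $C$, properties (E2) and (E3) come from expanding the tensor products in $\Phi$. The general case follows by taking reflexive coequalizers.

\begin{definition}\label{def:J}
For a finite set $S$, let $\JJ_S$ be the following category. Its objects are the integers $k\geq0$. A morphism $u\colon k\to l$ consists of an injection $\ul l\to\ul k$ and a labeling of the complement of its image by elements of $S$. To compose, one composes the injections and combines the labelings.

If $P$ is a category with $S\subseteq\operatorname{Ob}P$, then $k\mapsto P^k$ is a contravariant functor on $\JJ_S$, where $u^*$ fills the missing coordinates with their labels.

Given an algebra $C$ and morphisms $f_s\colon A\to C_c$ for $s\in S$, the objects
\begin{equation}\label{eq:X}
X_k=\cO_C(\ang b,c^k;d)\otimes A^{\otimes k}
\end{equation}
form a covariant functor on $\JJ_S$. Here $u_*$ inserts $f_s$ in each input labeled $s$ and reindexes the remaining inputs.
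\end{definition}

\begin{lemma}\label{lem:coend}
In the situation of Definition~\ref{def:J}, let $D$ be the pushout of $C\leftarrow T_c(S\otimes A)\to T_c(P\otimes A)$. Then there is a natural isomorphism
\[
\cO_D(\ang b;d)\cong\int^{k\in\JJ_S}P^k\otimes X_k .
\]
\end{lemma}
\begin{proof}
The algebra $D$ is the reflexive coequalizer of the two morphisms
\[
C\amalg T_c\big((S\amalg P)\otimes A\big)\rightrightarrows C\amalg T_c(P\otimes A)
\]
that send $S\otimes A$ to $C_c$ and to $P\otimes A$, respectively. By (E1) and (E2), the object $\cO_D(\ang b;d)$ is the coequalizer of
\[
\coprod_k\big((S\amalg P)^k\otimes X_k\big)_{\Sigma_k}\rightrightarrows\coprod_k\big(P^k\otimes X_k\big)_{\Sigma_k}.
\]
The category $(S\amalg P)^k$ is a disjoint union of copies of $P^l$, one for each $u\colon k\to l$ whose injection preserves order. By (E3), the two morphisms on that copy are $1\otimes u_*$ and $u^*\otimes1$. These morphisms $u$ and the permutations generate $\JJ_S$, so the coequalizer is the stated coend.
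\end{proof}

The next lemma is the only place where we use the definition of strong $\Sigma$-freeness. It makes no assumption on $C$.

\begin{lemma}\label{lem:key}
Suppose $\cO$ is strongly $\Sigma$-free, $S$ is $\varnothing$ or $\{1,2\}$, and $P=S^\triangleleft$ in Lemma~\ref{lem:coend}. Then there is a natural weak equivalence
\[
\pi\colon\lax_{\JJ_S}X\longrightarrow\cO_D(\ang b;d).
\]
\end{lemma}
\begin{proof}
Write $\JJ=\JJ_S$. Define $\pi_k\colon k/\JJ\to P^k$ by sending $u\colon k\to l$ to $u^*(0,\dots,0)$. There is a morphism $u\to u'$ in $k/\JJ$ if and only if $\pi_ku\leq\pi_ku'$, and then there is exactly one. If $\lambda\in P^k$ has $l$ coordinates equal to $0$, then the objects over $\lambda$ form a $\Sigma_l$-torsor. The functors $\pi_k$ are natural in $k$, and they induce $\pi$ by Lemma~\ref{lem:coend}. We construct a homotopy inverse.

Choose $\rho\colon\cO_0\to R$ as in Definition~\ref{def:strong}. Let $E_k$ be the indiscrete category on the set $R\big((\rho c)^k;\rho d\big)$. Inserting the nullary operation of $R$ in each labeled input makes $k\mapsto E_k$ a covariant functor on $\JJ$. There are functors
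\[
\cO(\ang b,c^k,c_1,\dots,c_n;d)\longrightarrow E_k
\]
that apply $\rho$ and then insert nullary operations in the inputs $\ang b$ and $c_1,\dots,c_n$. They are invariant under permutations of the last $n$ inputs. Since $R$ is reduced, they are also invariant under composing operations into those inputs. So their graphs descend to the coequalizer in Definition~\ref{def:envelope}. We obtain sections
\[
\delta_k\colon X_k\longrightarrow E_k\otimes X_k
\]
of the projections. By the description of insertion in (E3), these are natural in $k\in\JJ$.

The group $\Sigma_l$ acts freely on the objects of $E_l$. Choose one representative in each orbit. For $\lambda\in P^k$ and $r\in E_k$, let $\sigma_k(\lambda,r)$ be the unique $u\colon k\to l$ over $\lambda$ for which $u_*r$ is a chosen representative. By the first paragraph, this defines a functor $\sigma_k\colon P^k\times E_k\to k/\JJ$. For $v\colon k'\to k$ and $r'\in E_{k'}$, uniqueness gives
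\begin{equation}\label{eq:sigma}
\sigma_{k'}(v^*\lambda,r')=\sigma_k(\lambda,v_*r')\circ v .
\end{equation}
By \eqref{eq:sigma} and the naturality of $\delta$, the composites
\[
P^k\otimes X_k\xrightarrow{1\otimes\delta_k}(P^k\times E_k)\otimes X_k\xrightarrow{\sigma_k\otimes1}(k/\JJ)\otimes X_k
\]
induce a morphism of coends $\sigma\colon\cO_D(\ang b;d)\to\lax_\JJ X$. We have $\pi\sigma=1$ because $\pi_k\sigma_k(\lambda,r)=\lambda$.

Finally, the unique isomorphisms $u\to\sigma_k(\pi_ku,r)$ define functors
\[
[1]\times(k/\JJ)\times E_k\longrightarrow k/\JJ .
\]
They satisfy the analogue of \eqref{eq:sigma}, since they do so on objects and the target is a preorder. Combined with $\delta$ in the same way, they induce a homotopy from the identity to $\sigma\pi$. The result follows from Lemma~\ref{lem:basic}~(1).
\end{proof}

\section{Model Structures on Algebras}\label{sec:algebras}

In this section $\cK$ has a model structure given by Theorem~\ref{thm:existence}, and $\cO$ is strongly $\Sigma$-free. The formula in Lemma~\ref{lem:key} involves all the enveloping objects, so we work with the following class of morphisms.

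\begin{definition}
A morphism of algebras $C\to C'$ is a \emph{strong equivalence} if $\cO_C(\ang b;d)\to\cO_{C'}(\ang b;d)$ is a weak equivalence for all $\ang b$ and $d$. We denote this class by $\cV$.
\end{definition}

By (E1), strong equivalences are componentwise weak equivalences and are closed under filtered colimits. They are also closed under retracts and have the 2-out-of-3 property.

\begin{lemma}\label{lem:three}
Suppose $C$ is an algebra and $A$ is flat.
\begin{enumerate}
\item If $i$ is a cofibration of $\cK$ or a cell on $A$, then $T_ci$ is an $h$-cofibration for $\cV$.
\item If $A\to A'$ is a weak equivalence with $A'$ flat, then $C\amalg T_cA\to C\amalg T_cA'$ is in $\cV$.
\item For each $f\colon A\to C_c$, the induced morphism $C\amalg T_cA\to C$ factors as an $h$-cofibration for $\cV$ followed by a morphism in $\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $A^{\otimes k}$ is flat. So a strong equivalence induces a componentwise weak equivalence of the diagrams \eqref{eq:X}. Lemma~\ref{lem:key} and (R2) give (1) for cells on flat objects. The closure properties of $h$-cofibrations then give (1) for cofibrations. Statement (2) follows in the same way from Lemma~\ref{lem:key} with $S=\varnothing$, together with Lemma~\ref{lem:basic}~(3).

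For (3), form $C'$ by attaching $T_c(\Lambda\otimes A)$ to $C\amalg T_cA$, along $f$ at the end $1$ and along the second summand at the end $2$. By (1), the morphism $C\amalg T_cA\to C'$ is an $h$-cofibration for $\cV$. The algebra $C'$ is also the pushout in Lemma~\ref{lem:coend} for $S=\{1\}$ and $P=\Lambda$. The functor $\Lambda\to\{1\}$ induces the second factor $C'\to C$.

Let $t\colon\Lambda\to\Lambda$ fix $0$ and $1$ and send $2$ to $0$. There are natural transformations from $t$ to the identity and from $t$ to the constant functor at $1$. Both are the identity at $1$. So they induce functors $[1]\times\Lambda^k\to\Lambda^k$ that are natural in $k\in\JJ_{\{1\}}$. By Lemma~\ref{lem:coend}, these make $\cO_C(\ang b;d)$ a deformation retract of $\cO_{C'}(\ang b;d)$. Thus $C'\to C$ is in $\cV$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
If $j\colon Y_0\to Y$ is a trivial cofibration in $\cK$, then every cobase change $C\to D$ of $T_cj$ is a strong equivalence. Consequently, the model structure transfers to $\cK^{\cO}$.
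\end{proposition}
\begin{proof}
First suppose $Y_0$ is cofibrant, so that $Y_0$ and $Y$ are flat. Factor $C\amalg T_cY_0\to C$ as in Lemma~\ref{lem:three}~(3), and form two pushout squares:
\[
\begin{array}{ccccc}
C\amalg T_cY_0&\longrightarrow&C'&\longrightarrow&C\\
\downarrow&&\downarrow&&\downarrow\\
C\amalg T_cY&\longrightarrow&D'&\longrightarrow&D.
\end{array}
\]
The left vertical morphism is in $\cV$ by Lemma~\ref{lem:three}~(2). The upper left morphism is an $h$-cofibration, so $C'\to D'$ is in $\cV$. The left vertical morphism is also an $h$-cofibration, and $C'\to C$ is in $\cV$, so $D'\to D$ is in $\cV$. By 2-out-of-3, so is $C\to D$.

Now let $Y_0$ be arbitrary. By the retract argument, we may assume that $j$ is a relative cell complex with stages $(Y_\alpha)_{\alpha\leq\mu}$ and one cell at each successor step. We construct trivial fibrations $Y'_\alpha\to Y_\alpha$ from cofibrant objects, with compatible cofibrations between the $Y'_\alpha$. Let $Y'_0$ be a cofibrant replacement. For $\alpha>0$, define $Z_\alpha$ as follows.
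\begin{itemize}
\item If $\alpha=\beta+1$, the attaching morphism of the cell has cofibrant domain, so it lifts to $Y'_\beta$. Let $Z_\alpha$ be the result of attaching the cell to $Y'_\beta$.
\item If $\alpha$ is a limit ordinal, let $Z_\alpha=\colim_{\beta<\alpha}Y'_\beta$.
\end{itemize}
Then $Z_\alpha$ is cofibrant, and $Z_\alpha\to Y_\alpha$ is a weak equivalence by left properness or by (R1). Factor it as a trivial cofibration $Z_\alpha\to Y'_\alpha$ followed by a trivial fibration.

For an object $Z$ under $Y'_0$, put $C[Z]=C\amalg_{T_cY'_0}T_cZ$. Put $D_\alpha=C\amalg_{T_cY_0}T_cY_\alpha$. We show by induction that $C[Y'_\alpha]\to D_\alpha$ is in $\cV$. For $\alpha=0$ it is the identity. For $\alpha>0$, the morphism $C[Z_\alpha]\to D_\alpha$ is in $\cV$ by the induction hypothesis, using Lemma~\ref{lem:three}~(1) or closure under filtered colimits. The morphism $C[Z_\alpha]\to C[Y'_\alpha]$ is in $\cV$ by the first case. The induction step follows by 2-out-of-3.

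Since $j$ is a weak equivalence, $Y'_0\to Y'_\mu$ is a trivial cofibration with cofibrant domain. So $C\to C[Y'_\mu]$ is in $\cV$ by the first case, and hence so is $C\to D_\mu=D$. The last assertion follows from Theorem~\ref{thm:kan}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
Part (1) is Proposition~\ref{prop:acyclic} for the stable model structure.

For (2), give $\Cat$ the model structure of Theorem~\ref{thm:existence} and Example~\ref{ex:Cat}, with $\cG$ the countable categories. We claim that the opposite of each Thomason cofibration is a cofibration in this structure. The generating Thomason cofibrations are Dwyer maps of finite posets \cite{Th80}. The opposite of such a map is an inclusion $A\subseteq Y$ with the following properties. The subposet $A$ is upward closed, it lies in a downward closed subposet $W$, and the inclusion $A\to W$ has a left adjoint $r$.

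Let $\widetilde Y$ be the lax colimit of
\[
A\xleftarrow{\ r\ }W\setminus A\longrightarrow Y\setminus A .
\]
It is obtained from $A$ by attaching two cells. The three inclusions into $Y$ define a functor $\widetilde Y\to Y$, since $w\leq rw$. This functor has a section that sends $A$, $W\setminus A$, and $Y\setminus W$ to the left, middle, and right terms, respectively. The section preserves order because $A$ and $Y\setminus W$ are upward closed, and because $w\leq a$ implies $rw\leq a$ for $a\in A$. So $A\to Y$ is a retract of $A\to\widetilde Y$, which proves the claim.

Passing to opposites is a symmetric monoidal automorphism of the category $\Cat$ that preserves weak equivalences. It carries $\cO$-algebras to algebras over the $\Cat$-multicategory with the opposite categories of operations. The latter has the same underlying multicategory as $\cO$, so Proposition~\ref{prop:acyclic} applies to it. By the claim, this verifies the hypothesis of Theorem~\ref{thm:kan} for Thomason's model structure and $\cO$.
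\end{proof}

These model categories depend only on the homotopy type of $\cO$.

\begin{proposition}\label{prop:invariance}
Suppose $\varphi\colon\cO\to\cO'$ is a $\Cat$-multifunctor between strongly $\Sigma$-free $\Cat$-multicategories. Suppose it is the identity on objects and a weak equivalence on the nerves of the categories of operations. Then $\varphi_!\colon\cK^{\cO}\rightleftarrows\cK^{\cO'}\colon\varphi^*$ is a Quillen equivalence.
\end{proposition}
\begin{proof}
Since $\varphi^*$ creates fibrations and weak equivalences, it suffices to show that the unit is a weak equivalence at each cell complex $C$. We show that every morphism $\cO_C(\ang b;d)\to\cO'_{\varphi_!C}(\ang b;d)$ is a weak equivalence. If $C$ is initial, this is a component of $\varphi$, which is a weak equivalence in $\cK$ by (R2) for constant diagrams. The property is preserved by cell attachments, by Lemma~\ref{lem:key}, and by filtered colimits.
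\end{proof}

\section{Two Obstructions}\label{sec:obstructions}

This section proves Theorem~\ref{thm:obstructions}. Both arguments take place inside $\Cat$, using (K3). Homology has integer coefficients.

\subsection*{The Pushout-Product Axiom}
The following extends Pavlov's result \cite{Pav} from $\Cat$ to $\Multicat$.

\begin{proof}[Proof of Theorem~\ref{thm:obstructions} \textup{(1)}]
Suppose given such a model structure. A cofibrant replacement of $\I$ is a nonempty category, so it has $\I$ as a retract. Hence $\I$ is cofibrant. Factor $\{0,1\}\to[1]$ as a cofibration followed by a stable equivalence $J\to[1]$. Then $J$ is a connected category with no morphism $1\to0$, and $\{0\}\to J$ is a trivial cofibration.

The objects of $J$ that have morphisms both to and from $0$ form a proper nonempty subset. Since $J$ is connected, some object $y$ has a morphism from $0$ and none to $0$, or the reverse. Consider the first case; the second is obtained by taking opposites below. Define $J\to[1]$ by sending an object to $0$ precisely when it has a morphism to $0$. Together with $0\to y$, this exhibits $\{0\}\to[1]$ as a retract of $\{0\}\to J$.

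By the pushout-product axiom, the inclusion $\Lambda\to[1]\times[1]$ of the complement of the greatest element is a trivial cofibration. Let $C$ be the category generated by $u,v\colon z\to a$ and $f\colon a\to b$, with $fu=fv$. It has the terminal object $b$. Send both arrows of $\Lambda$ to $f$. The pushout $D$ is the category
\[
z\rightrightarrows a\longrightarrow b\rightrightarrows d,
\]
in which $D(z,b)$, $D(a,d)$, and $D(z,d)$ have one element each. Its nerve has $4,8,8,4$ nondegenerate simplices in dimensions $0,1,2,3$ and none above. So its Euler characteristic is $0$, and $C\to D$ is not a homology isomorphism. This contradicts (K3).
\end{proof}

\subsection*{Symmetric Powers}
For a category $X$, let $\Sym^nX$ be the quotient $X^n/\Sigma_n$ in $\Cat$. Adding $n-1$ fixed objects gives a \emph{translation} $X\to\Sym^nX$. If $X$ is connected, all translations are homotopic on classifying spaces. We write $t_n\colon H_2X\to H_2\Sym^nX$ for the induced homomorphism.

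\begin{lemma}\label{lem:vanish}
Suppose $X$ is a category with the homology of $S^2$. Then $t_n=0$ for some $n$.
\end{lemma}
\begin{proof}
Let $Y$ be obtained from the commutative monoid $\coprod_n\Sym^nX$ in $\Cat$ by inverting all objects. It is a filtered colimit of copies of $\coprod_n\Sym^nX$ along translations, and its objects form an abelian group $G$.

The morphisms of $Y$ with source $0$ form a commutative monoid $M$ under addition. Every morphism of $Y$ is uniquely of the form $1_g+m$ with $g\in G$ and $m\in M$. By the interchange law, composition adds the components in $M$. So $Y$ is the translation category for the action of $M$ on $G$ given by the target homomorphism. As $M$ acts by bijections, $BY$ is a covering space of $BM$.

For a commutative monoid, $BM$ is equivalent to the classifying space of its Grothendieck group. So the components of $BY$ are aspherical with abelian fundamental groups. Since $H_1X=0$, the map $BX\to BY$ is null-homotopic. The generator of $H_2X$ therefore vanishes at some stage of the filtered colimit.
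\end{proof}

\begin{lemma}\label{lem:survive}
Fix $n\geq1$. If $X$ is the face poset of a sufficiently fine triangulation of $S^2$, then $t_n\neq0$.
\end{lemma}
\begin{proof}
Embed the manifold $(S^2)^n/\Sigma_n\cong\mathbb{CP}^n$ in a Euclidean space, and fix a retraction from a neighborhood. An object of $\Sym^nX$ is an unordered list of faces. Send it to the list of their barycenters.

In a string $y_0\to\dots\to y_p$ in $\Sym^nX$, each $y_i$ is obtained from $y_p$ by replacing faces by subfaces. So the images of the vertices of any simplex of the nerve lie in a set whose diameter tends uniformly to zero with the mesh. For small mesh, linear interpolation followed by the retraction defines a map $B\Sym^nX\to\mathbb{CP}^n$.

Its restriction along a translation to $BX\cong S^2$ is uniformly close to an inclusion $x\mapsto x+(n-1)x_0$. For small mesh the two maps are homotopic. This inclusion is a projective line, so it is nonzero on $H_2$.
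\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions} \textup{(2)}]
The free commutative monoid on $X$ is $\coprod_nX^{\otimes n}/\Sigma_n$. This is also the arity zero part of the operad obtained from the commutative operad by freely adjoining $X$ in arity zero. So if either transfer exists, each functor $X\mapsto X^{\otimes n}/\Sigma_n$ sends trivial cofibrations to weak equivalences. By Brown's lemma, it preserves weak equivalences between cofibrant objects.

Let $P$ be the face poset of a triangulation of $S^2$, and choose a trivial fibration $X\to P$ with $X$ cofibrant. Then $X$ is a category with the homology of $S^2$. Choose $n$ for $X$ by Lemma~\ref{lem:vanish}. Choose an iterated barycentric subdivision $P'$ as in Lemma~\ref{lem:survive}, with its weak equivalence $P'\to P$. Let $X'\to P'$ be a cofibrant replacement.

The composite $X'\to P$ lifts to a weak equivalence $X'\to X$. So $\Sym^nX'\to\Sym^nX$ is a homology isomorphism, and $t_n=0$ for $X'$. Since $H_2X'\to H_2P'$ is an isomorphism, naturality gives $t_n=0$ for $P'$. This is a contradiction.

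The multicategory whose algebras are operads is described in \cite{BM07}. Its operations are planar rooted trees with numbered vertices and leaves, and the symmetric groups act freely by renumbering the vertices.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection*{Iterated Monoidal Categories}
Thomason's model structure is created by the functor $\operatorname{Ex}^2N$ to simplicial sets. This functor preserves products and receives a natural weak equivalence from the nerve $N$. So it takes $\cO$-algebras to $N\cO$-algebras.

\begin{corollary}\label{cor:En}
Suppose $\cO$ is a reduced $\Sigma$-free $\Cat$-operad. Then $\operatorname{Ex}^2N$ is a right Quillen equivalence from $\Cat^{\cO}$, with the model structure of Theorem~\ref{thm:algebras}~\textup{(2)}, to simplicial $N\cO$-algebras.

In particular, permutative categories, braided strict monoidal categories, and $n$-fold monoidal categories, with strict functors, form model categories that are Quillen equivalent to $E_\infty$-spaces, $E_2$-spaces, and $E_n$-spaces, respectively.
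\end{corollary}
\begin{proof}
The functor preserves limits and filtered colimits, so it has a left adjoint. It creates fibrations and weak equivalences, so it is right Quillen. Its derived functor is induced by the nerve. For $\Sigma$-free $\Cat$-operads, the nerve induces an equivalence between the homotopy categories of algebras by \cite{FSV16}.
\end{proof}

\subsection*{Enriched Diagrams}
Although the pushout-product axiom fails, the monoid axiom of \cite{SS} holds.

\begin{corollary}\label{cor:diagrams}
In the stable model structure, every transfinite composite of cobase changes of multifunctors $N\otimes j$, with $N$ arbitrary and $j$ a trivial cofibration, is a stable equivalence. Consequently, for every small $\Multicat$-enriched category $\mathcal B$, the stable model structure transfers to enriched functors $\mathcal B\to\Multicat$.
\end{corollary}
\begin{proof}
Let $\cO$ be the tree with one vertex $(x,y)\to z$. It is strongly $\Sigma$-free by Example~\ref{ex:strong}, and its algebras are multifunctors $N\otimes Y\to Z$. For $j\colon Y\to Y'$, the cobase change of $T_yj$ to this algebra has $z$-component
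\[
Z\longrightarrow Z\amalg_{N\otimes Y}(N\otimes Y').
\]
So the first statement follows from Proposition~\ref{prop:acyclic} and (K2). The second follows from Theorem~\ref{thm:kan}, since evaluation at $b$ preserves colimits and has the left adjoint $\mathcal B(b,-)\otimes-$.
\end{proof}

This includes modules over any monoid in $\Multicat$. It also includes enriched presheaves, which are the $\Multicat$-valued form of the enriched Mackey functors of \cite{JY-mackey}.

\subsection*{Ring Categories}
Let $\Perm^{\mathrm{su}}$ be the $\Cat$-multicategory of permutative categories and multilinear functors. Its algebras over the terminal non-symmetric operad are the ring categories of Elmendorf and Mandell \cite{EM06}. For a small non-symmetric $\Cat$-multicategory $\cO$, Johnson and Yau prove that
\[
\End\colon(\Perm^{\mathrm{su}})^{\cO}\longrightarrow\Multicat^{\cO}
\]
is an equivalence of homotopy theories for the componentwise stable equivalences \cite[Theorem 1.1]{JY-alg}. Together with Theorem~\ref{thm:algebras}~(1), this gives the following.

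\begin{corollary}\label{cor:ring}
For every small non-symmetric $\Cat$-multicategory $\cO$, the homotopy theory of $\cO$-algebras in $\Perm^{\mathrm{su}}$ is presented by the combinatorial model category $\Multicat^{\cO}$.

In particular, the homotopy theory of ring categories has all small limits and colimits. Every morphism $C\to D$ in its homotopy category is represented by a single morphism of monoids in $\Multicat$, from a cofibrant replacement of $\End\,C$ to a fibrant replacement of $\End\,D$.
\end{corollary}

\begin{remark}
The model structure in Corollary~\ref{cor:ring} is on monoids in $\Multicat$. We do not construct one on the category of ring categories itself.
\end{remark}

\end{document}
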